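# Thresholds and periods of consumption waves in a discrete choice model with asymmetric interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a population of consumers who imitate their peers, follow the richer and avoid the poorer. Simulations by Iori and Koulovassilopoulos showed consumption waves in this model, together with two transitions in the level of asymmetry $k$. We prove that the waves exist and persist, locate both transitions, and compute the period. For a wealth range $W$, waves appear at an explicit threshold $k_c(W)$, where their period diverges logarithmically. The value $k_c(100)=1/27.02$ agrees with the simulated $1/27$. For large $W$ and $k_c<k<2k_c$, the period is asymptotic to $\pi e\,\tau_g We^{-\pi kW/4}$ and the adoption curve is a cycloid. Memory and the updating rule enter only through $\tau_g$, the geometric mean age of the information that agents use. For $k>2k_c$, the period of memoryless parallel dynamics tends to $4k/(k-2k_c)$.

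## I. Introduction

Discrete choice models with social interactions describe agents whose payoff depends on what others do (Brock and Durlauf 2001). When the influence is symmetric, deterministic best responses settle into a fixed point or, under parallel updating, a cycle of length two (Goles and Olivos 1980). Asymmetric influence allows longer cycles (Gutfreund, Reger and Young 1988). Oscillations have been analysed in models with a few homogeneous groups (Collet, Formentin and Tovazzi 2016); Fruchart and Vitelli (2026) review nonreciprocal systems in general.

Social status is a natural source of asymmetry. Cowan, Cowan and Swann (2004) showed that peer, aspiration and distinction effects can make a good travel down the social spectrum. Iori and Koulovassilopoulos (1999, 2000), hereafter IK, recast this idea as a spin system and simulated it with wealth range $W=100$. They found fixed points for asymmetry below $k_2\approx1/27$, slow waves above it, and fast waves above $k_1\approx0.1$. The period grew linearly with the length of a non-fading memory, saturated for a fading memory, and was shorter under sequential updating. To our knowledge none of these findings has been derived.

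In this paper we prove three theorems about the IK model. They apply to large finite populations and to all the waves that follow the launch of a new good.

- Theorem 1 identifies $k_2$ exactly. It proves that waves persist in an explicit range above it, which includes the value $k=1/25$ used by IK.
- Theorem 2 gives the period and the shape of the slow waves for large $W$, for parallel, sequential and random sequential updating.
- Theorem 3 gives the period of the fast waves. With Theorem 2 it shows that $k_1/k_2\to2$.

We follow the boundaries between consumers and non-consumers, as in the interface method for neural fields (Amari 1977; Faye and Kilpatrick 2018). Here the couplings change sign, so the dynamics does not preserve order, and secondary fronts appear at both ends of the spectrum. We control the main front with a window whose speed is adjusted to its own contents. This device is related to the sliding method of Berestycki and Nirenberg (1991).

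Section II puts the updating rules in a common form. Section III describes the interactions. Section IV contains the theorems and their proofs, and Section V concludes.

## II. Discrete Choice Models

### A. Best responses

There are $N$ agents, with wealths $w_i$ drawn independently and uniformly from $[0,W]$. Agent $i$ consumes ($S_i=1$) or does not ($S_i=-1$). If she expects the choices $\hat S_j$, her best response is the sign of

$$h_i=\frac WN\sum_{j\ne i}J(w_i-w_j)\,\hat S_j ,$$

where $J$ is bounded and Lipschitz. There are no costs, intrinsic values or noise. As in IK (1999), the good is new, so nobody consumes up to time $0$.

### B. Dynamics

(a) *Parallel dynamics.* All agents revise at integer times, with $\hat S_j=\sum_{m=1}^M\alpha_mS_j(t-m)$. The weights sum to one and are proportional to $e^{-\lambda m}$, with $\lambda\ge0$.

(b) *Sequential dynamics.* In each unit of time the agents revise one by one, using the current choices. The order is fixed and independent of wealth.

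(c) *Random sequential dynamics.* Every $1/N$ units of time, one uniformly chosen agent revises, using the current choices.

These rules differ mainly in the age of the decisions to which an agent reacts. Let $0<\Delta\le1$. A *lag* is a random variable $\tau$ with $\Pr(\tau=j\Delta)=\alpha_j$ for $j\ge1$, where for some constant $C_0$

$$\alpha_1\ge\alpha_2\ge\cdots,\qquad \alpha_1\le C_0\Delta,\qquad \Pr(\tau>s)\le C_0e^{-s/C_0}.\tag{1}$$

We write $\mathbb E$ for the average over $\tau$ and put $\tau_g=\exp\mathbb E\ln\tau$. For a function $\sigma:[0,W]\times\Delta\mathbb Z\to[-1,1]$, define the field

$$h(x,t)=\mathbb E\int_0^WJ(x-y)\,\sigma(y,t-\tau)\,dy.\tag{2}$$

We call $\sigma$ an *$\eta$-trajectory* if $\sigma=-1$ for $t\le0$ and, for $t>0$, $\sigma(x,t)=\pm1$ wherever $\pm h(x,t)>\eta$. Nothing is assumed where $|h|\le\eta$.

**Lemma 1.** *Fix $W$, $J$ and $\eta>0$. With probability tending to one as $N\to\infty$, each rule defines an $\eta$-trajectory, with the following lags.*

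| Rule | Lag | $\tau_g$ | Valid for |
|---|---|---|---|
| (a) | $\Delta=1$, weights $\alpha_m$ | $\prod_m m^{\alpha_m}$ | all $t$ |
| (b) | uniform on $\{1/n,\dots,1\}$, $n$ fixed and large | $\to1/e$ as $n\to\infty$ | all $t$ |
| (c) | $\Delta=1/N$, $\alpha_j=N^{-1}(1-1/N)^{j-1}$ | $\to e^{-0.5772\ldots}$ | $t\le e^{cN}$, some $c>0$ |

*Proof.* (a) Divide $[0,W]$ into $N$ equal cells, assign them to the agents in order of wealth, and put $\sigma=S_i$ on the cell of agent $i$. By the Glivenko–Cantelli theorem, the largest distance between an agent and her cell tends to zero. Hence $h_i$ differs from (2) by $o(1)$, uniformly over all states.

(b) Cut the updating order into $n$ nearly equal blocks and assign cells separately within each block. Let $\sigma(\cdot,t)$ record the choices of the block that revises in the time slot ending at $t$. An agent sees the last $n$ slots, except that part of her own block has already revised. That part contributes at most $2W\|J\|_\infty/n+o(1)$.

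(c) Use the cells of (a). Let $\sigma_j(m)$ be the best response of agent $j$ just before revision $m$, whether or not she is selected. Then

$$S_j(m)=(1-1/N)S_j(m-1)+\sigma_j(m)/N+\xi_j(m),$$

where the $\xi_j(m)$ are martingale differences with $\sum_j|\xi_j(m)|\le4$. Iterating, $h_i$ equals (2) plus $o(1)$ plus a sum $\sum_{m'\le m}(1-1/N)^{m-m'}\zeta_{m'}$ of martingale differences with $|\zeta_{m'}|=O(1/N)$. By Azuma's inequality, this sum exceeds $\eta/2$ in modulus with probability at most $2e^{-2cN}$. A union bound over agents and revisions completes the proof. ∎

For (b) and (c), the same argument with $J=1$ shows that mean consumption follows the lag average of $\sigma$. From now on we study $\eta$-trajectories.

## III. Model

The IK coupling is

$$J(u)=b(u)-k\arctan u,\qquad b(u)=\frac\pi2-\arctan|u| .$$

The first term is the peer effect, and the second expresses aspiration and distinction. Put $\kappa=\pi k/2$. For $u\ge0$ define

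$$B(u)=\int_0^ub=u\,b(u)+\tfrac12\ln(1+u^2),\qquad A(u)=\int_0^u\arctan=\frac{\pi u}2-B(u),$$

and extend $B$ as an odd function. The threshold will be

$$k_c(W)=\frac{B(W)}{A(W)}.\tag{3}$$

It decreases strictly with $W$ and is asymptotic to $2\ln W/(\pi W)$.

**Lemma 2.** *Let $k<1$, $|\sigma|\le1$ and $h(x)=\int_0^WJ(x-y)\sigma(y)\,dy$. Then $h$ is $C^1$ and $|h'|\le\pi$. It is strictly concave on every interval where $\sigma=1$ and strictly convex on every interval where $\sigma=-1$.*

*Proof.* We have $J'(u)=-(k+\operatorname{sgn}u)/(1+u^2)$, so $\int|J'|=\pi$. Also $J''=-2\delta_0+g$, where $g>0$ away from $0$ and $\int_{\mathbb R}g=2$. Thus $h''=-2\sigma+\int_0^Wg(x-y)\sigma(y)\,dy$, and the integral has modulus less than $2$. ∎

For $k<1$ the functions

$$F_\pm(u)=\int_0^uJ(\mp y)\,dy=B(u)\pm kA(u)$$

are strictly concave on $u\ge0$. For $y>0$,

$$J(-y)=\kappa+(1-k)b(y)>|J(y)|,\qquad J(y)>-\kappa.\tag{4}$$

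The field of the state $\sigma\equiv1$ is the concave function $R(x)=F_-(x)+F_+(W-x)$. With $\epsilon=(k-k_c)A(W)$,

$$R(0)=2B(W)+\epsilon,\qquad R(W/2)=2B(W/2),\qquad R(W)=-\epsilon.\tag{5}$$

## IV. Results

### (a) The onset of waves: fixed $W$

**Theorem 1.** *Suppose that $k_c=k_c(W)<1$.*

*(i) If $k<k_c$ and $\eta$ is small, nobody ever consumes, whatever the lag. If $k>k_c$, neither uniform state is a fixed point.*

*(ii) Let $\delta=\epsilon/(2|J(W/2)|)$, and suppose that*

$$k_c<k<\min\{1,k_c(W/2)\},\qquad 2B(\delta/2)+\kappa\delta<B(W/2).\tag{6}$$

*Fix $\theta>0$ and let $\eta$ be small. Then every $\eta$-trajectory of parallel dynamics with $M=1$ is an infinite succession of sweeps of bounded duration, which alternately adopt and abandon the good. In each sweep, up to an $L^1$ error $\theta$, the agents holding the old choice form a shrinking interval. The share of the new choice reaches at least $1-(\delta+\theta)/W$.*

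*(iii) As $k\downarrow k_c$, condition (6) holds and each sweep lasts*

$$\frac{\ln\big(1/(k-k_c)\big)}{\ln\nu}+O(1)\ \text{ steps},\qquad \nu=\frac{\pi}{(1+k_c)\arctan W}.$$

For $W=100$ we have $B=5.6052$ and $A=151.474$. Hence $k_c=1/27.02$ and $\nu=1.941$.

Condition (6) then holds for all $k_c<k\le1/25$. Indeed, $\delta$ increases with $k$, and at $k=1/25$ we have $\epsilon=0.4538$, $|J(50)|=0.04203$ and $\delta<5.4$. Moreover $2B(2.7)+5.4\kappa<4.38<B(50)=4.91$ and $k_c(50)>0.066$. So in this range consumption swings forever between less than 6% and more than 94% of the population.

*Proof.* Part (i) follows from (5) and the concavity of $R$.

For (ii) we first take $\eta=0$. On $[0,W]$ the function $J$ is convex and has negative integral, so $J(W/2)<0$. By (6) and concavity, $F_->0$ on $(0,W/2]$.

Consider a state equal to $-1$ on $D=[c,a]$ and to $1$ elsewhere. Its field is

$$h(x)=R(x)-2\int_DJ(x-y)\,dy .$$

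Call the state *admissible* if either $c=0$, or $0<c<a<W/2$ with $h(0)>0$ and $h(c)>0$. The sharp fronts $\sigma_a=\operatorname{sgn}(x-a)$ are admissible, and the initial state is $\sigma_W$.

*The upper end of $D$.* If $c=0$, then (4) gives

$$h(a)=F_+(W-a)+\epsilon+\int_a^WJ\ \ge\ \epsilon+(1-k)B(W-a).\tag{7}$$

If $a\le W/2$, then for any $c$,

$$h(a)\ge F_+(W/2)-\int_0^{W/2}|J|>0.\tag{8}$$

*The richest agent.* If $a\ge W/2$, then $c=0$ and $h(W)=\epsilon+2F_-(W-a)>0$. If $a<W/2$, then $h(W)\ge-\epsilon+2|D|\,|J(W/2)|$. Thus $h(W)\le0$ forces $a<W/2$ and $|D|\le\delta$.

*Case $h(W)>0$.* By Lemma 2, $h>0$ outside $D$. The set where $h<0$ is either empty or an interval $D'\subset D$, with ends $c'$ and $a'\le a-h(a)/\pi$. If it is empty, the new state is $-\sigma_W$.

Otherwise the new state is admissible. Only the case $c'>0$ needs checking, and then $h(c')=0$ and $h(0)>0$. If $c=0$, the inequality $h(0)=F_+(W)-2F_+(a)>0$ gives $a<W/2$ by concavity. The new field $\hat h$ satisfies $\hat h(0)\ge h(0)>0$ and

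$$\hat h(c')=2F_-(c'-c)+2\int_{a'}^aJ(c'-y)\,dy>0.$$

*Case $h(W)\le0$.* For $x\le W/2$, (5) and (6) give

$$h(x)\ge2B(W/2)-4B(\delta/2)-2\kappa\delta>0 .$$

Since $h$ is concave on $[W/2,W]$, the new state is $-\sigma_{\tilde a}$ with $\tilde a>W/2$. Also $h\ge R-\pi\delta$, and concavity gives

$$R(W-z)\ge-\epsilon+2B(W)z/W.\tag{9}$$

Hence $W-\tilde a=O(\epsilon)$.

By (7) and (8), $a$ falls by a fixed amount at each step. So every orbit starting at a sharp front reaches some $-\sigma_{\tilde a}$, with $\tilde a\ge W/2$, in bounded time. On the way, $|D|$ falls to $\delta$ or less. This is one sweep, and the symmetry $\sigma\to-\sigma$ gives the next.

*Small $\eta>0$.* Two facts prevent errors from accumulating.

First, along these orbits $h$ has finitely many zeros, by Lemma 2. So if states converge in $L^1$ to a state of such an orbit and $\eta\to0$, their updates converge to its exact update.

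Second, for $a\in[W/2,W]$ the field of $\sigma_a$ is negative at $0$, convex on $[0,a]$ and positive on $[a,W]$. It therefore has a single zero $a_*\in(0,a)$, which is simple. The map $\sigma\mapsto h$ is Lipschitz from $L^1$ to $C^1$. By compactness, for small $\theta$ and $\eta$, any state within $\theta$ of $\sigma_a$ is updated to within $O(\eta)$ of a sharp front $\sigma_{a'}$, with $a'=a_*+O(\theta)$.

Now use the first fact and compactness in $a'$. If $\eta$ is small enough, the trajectory stays within $\theta$ of the orbit of some $\sigma_{a''}$, with $|a''-a'|\le\theta$, until that sweep ends. It is then within $\theta$ of some $-\sigma_{\tilde a}$, and the argument repeats.

For (iii), take $\theta\le\epsilon$, so that every sweep starts with $z=W-a=O(\epsilon)$. While $z$ is below a small constant $z_0$, the state is a sharp front, and the next value $z'$ solves

$$R(W-z')=2\int_{z'-z}^{z'}J(-u)\,du .$$

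By (9), $z'=O(z+\epsilon)$. Since $J(0)=\pi/2$ and $R'(W)=-(1+k)\arctan W$, expansion gives

$$z'=\nu z+\nu\epsilon/\pi+O\big((z+\epsilon)^2\big).$$

Thus $y=z+\nu\epsilon/(\pi(\nu-1))$ starts at order $\epsilon$ and obeys $\ln y'=\ln y+\ln\nu+O(y)$. The errors are geometrically summable, so $z$ reaches $z_0$ after $\ln(1/\epsilon)/\ln\nu+O(1)$ steps. By (7) and (8), the rest of the sweep takes $O(1)$ steps. ∎

### (b) Slow waves: large $W$, any lag

Put $L=\ln W$ and write

$$\Gamma=\kappa W=\gamma L .$$

We fix $\gamma$ and let $W\to\infty$, so that $k/k_c\to\gamma$.

**Theorem 2.** *Let $1<\gamma<2$, and let $\eta\to0$ as $W\to\infty$. For every $\eta$-trajectory there are times $0=t_0<t_1<\cdots$ such that $t_{n+1}-t_n=(1+o(1))P/2$, where*

$$P=\pi e\,\tau_g\,W e^{-\pi kW/4}=\pi e\,\tau_g\,W^{1-\gamma/2}.\tag{10}$$

*For $t_n\le t\le t_{n+1}$, outside a set of measure $o(W)$,*

$$\sigma(x,t)=(-1)^n\operatorname{sgn}\Big(x-W\cos^2\frac\phi2\Big),\qquad \phi+\sin\phi=\pi\,\frac{t-t_n}{t_{n+1}-t_n}.\tag{11}$$

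*The errors are uniform in $n$, in the trajectory, and in the lags that satisfy (1) with a given $C_0$.*

The adoption curve (11) is a cycloid: the front starts slowly among the rich and accelerates towards the poor. By Lemma 1, the period (10) depends on memory and updating as follows.

- A non-fading memory multiplies it by $(M!)^{1/M}\sim M/e$, which is the linear growth seen by IK.
- A fading memory multiplies it by a factor that converges as $M\to\infty$.
- Sequential updating multiplies it by $1/e$, and random sequential updating by $0.561$.

*Proof.* **Preliminaries.** Let $K$ be the largest multiple of $\Delta$ not exceeding $\sqrt L$. Since $\int_0^W|J(x-y)|\,dy=O(L)$, conditioning on $\tau\le K$ changes $h$ and $\tau_g$ by $o(1)$. We therefore assume $\tau\le K$.

We have $J=b-\kappa\operatorname{sgn}+k\,b\operatorname{sgn}$, and the last term contributes $O(L^2/W)$ to the field. Hence

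$$h=\Gamma H+\Phi+o(1),\tag{12}$$

where

$$H=\frac1W\,\mathbb E\!\int\operatorname{sgn}(y-x)\,\sigma(y,t-\tau)\,dy,\qquad \Phi=\mathbb E\!\int b(x-y)\,\sigma(y,t-\tau)\,dy .$$

Note that $|H|\le1$. If $\pm\sigma(\cdot,t-\tau)=1$ on an interval $[p_\tau,q_\tau]$ for each $\tau$, then

$$\pm\Phi(x,t)\ge2\,\mathbb E\big[B(x-p_\tau)+B(q_\tau-x)\big]-B(x)-B(W-x).\tag{13}$$

The function $B(u)-\ln(eu)$ is positive, decreasing and integrable on $(0,\infty)$. By (1), it follows that

$$\mathbb E B(v\tau)=\ln(e\tau_gv)+O(1/v),\tag{14}$$

and $\tau_g$ is bounded away from $0$ and $\infty$.

Put $d=e^{\Gamma/2}$ and $v_0=d/(e\tau_g)$. We use the lengths

$$\ell=WL^{-2}\ \ll\ \rho=WL^{-1.1}\ \ll\ \omega=WL^{-1.05}\ \ll\ \kappa^{-1}\ \ll\ a_1=0.3\,\kappa^{-1}\ln L .$$

Suppose that

$$\sigma=-1\ \text{ on } [0,W-\rho]\ \text{ during } [t_0-K,t_0],\tag{15}$$

as is true for $t_0=0$. We shall reach the same condition with the opposite sign at a time $t_1$. The theorem then follows by iteration.

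In each of three stages we prove, by induction on time, that $\sigma$ has a given sign on given moving intervals. Their ends move by $O(dLK)=o(\ell)$ in time $K$. At a point at distance at least $\ell$ inside such an interval, (13) gives $\pm h\ge(2-\gamma)L-O(\ln L)$, which is the required sign. So *only points within $\ell$ of an end need checking.*

**Stage 1: the front forms.** Define

$$\sqrt{z_-(t)}=\frac{0.9\,v_0(t-t_0)_+}{2\sqrt W},\qquad \sqrt{z_+(t)}=2\sqrt\rho+\frac{1.1\,v_0(t-t_0)}{2\sqrt W}.$$

We claim that $\sigma=-1$ on $[0,W-z_+]$ and $\sigma=1$ on $[W-z_-,W]$, up to the last time $t'$ at which $z_+\le2\omega$.

Near $x=0$ we have $H<0$ and $\Phi\le-L+O(1)$. Near $W-z_+$, (13) and (14) give

$$h\le\Gamma+\ln\frac{z_+}W-2\ln\Big(1.1\,d\sqrt{z_+/W}\Big)+o(1)=-2\ln1.1+o(1).$$

Now let $x=W-z$ with $z\le z_-(t)$. Then $\Gamma H\ge\Gamma-o(1)$, so

$$h\ge\Gamma+B(z)-B(W)-2\,\mathbb EB\big(z-z_-(t-\tau)\big)-o(1).$$

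If $z\le W^{(\gamma-1)/2}$, the right side is at least $(\gamma-1)L/2-O(1)$. Otherwise, monotonicity and convexity of $z_-$ give $z-z_-(t-\tau)\le0.9\,v_0\sqrt{z/W}\,\tau$. Then (14) gives $h\ge-2\ln0.9-o(1)$. This proves the claim.

The stage lasts $o(W/d)$. During $[t'-K,t']$ we have $z_-\ge(1-o(1))(9/11)^2\,2\omega>\omega$.

**Stage 2: the front crosses the spectrum.** We enclose the front in a window $[a(t),a(t)+\omega]$. Put $a=W-2\omega$ during $[t'-K,t']$, and fix $\varepsilon\in(0,1/4)$. Let

$$f(x)=\tfrac12\big[\Gamma+B(W-x)-B(x)\big],\qquad \bar p(t)=\mathbb E\,\frac1{2\omega}\int_{a(t-\tau)}^{a(t-\tau)+\omega}\big(1+\sigma(y,t-\tau)\big)\,dy .$$

Thus $\bar p\in[0,1]$ is the recent share of consumers in the window. For $t>t'$ write $a^-=a(t-\Delta)$, and define $a(t)$ as the unique solution of

$$\mathbb EB\big(a(t-\tau)-a(t)\big)=c(t):=\bar p\,\big[f(a^-)+\varepsilon\big]+(1-\bar p)\big[f(a^-+\omega)-\varepsilon\big].\tag{16}$$

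The window moves a little faster when it is full and a little slower when it is empty. We stop at the first time $t''$ at which $a\le a_1$.

The function $f$ is decreasing. Until $t''$ we have $c=\Gamma/2+O(\ln L)$ and

$$0\le f(a^-)-f(a^-+\omega)\le\tfrac12\ln2+o(1)<0.4.\tag{17}$$

*The window never retreats.* At the first step this holds because $c>0$. Suppose it holds up to time $t-\Delta$. Then $\beta_j=B(a(t-\Delta-j\Delta)-a^-)$ is non-decreasing in $j$, with $\beta_0=0$. At most $K/\Delta$ weights are non-zero, so

$$c(t-\Delta)=\sum_j\alpha_j\beta_j=\sum_j(\alpha_j-\alpha_{j+1})\sum_{i\le j}\beta_i\le\frac K\Delta\sum_j(\alpha_j-\alpha_{j+1})\beta_j .$$

It follows that

$$\mathbb EB\big(a(t-\tau)-a^-\big)=\sum_j\alpha_{j+1}\beta_j\le c(t-\Delta)-\frac\Delta Kc(t-\Delta).$$

Because the weights are non-increasing, $\bar p$ falls by at most $\alpha_1$ in one step. With (17) this gives $c(t)\ge c(t-\Delta)-\alpha_1$. Finally, $\Delta c/K\ge\Delta\sqrt L/3>\alpha_1$. So the left side of (16), evaluated with $a^-$ in place of $a(t)$, is less than $c(t)$. Hence $a(t)<a^-$.

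*The speed of the window.* Suppose that $\mathbb EB(v_-\tau)\le c\le\mathbb EB(v_+\tau)$ during $(s,t]$, where $s\ge t'$. Then

$$v_-(t-s-K)\le a(s)-a(t)\le v_+(t-s+K).\tag{18}$$

To see this, compare $a(u)$ with the lines $a(s)-v_\pm(u-s\pm K)$. By monotonicity, $a$ lies above the first during $[s-K,s]$ and below the second during $[s,s+K]$. Both orderings persist by induction in (16), since $B$ is increasing. We may always take $v_+=dL$, so the window moves by $O(dLK)$ in time $K$.

*The window contains the front.* Put $r(t)=\rho/2+2\kappa^{-1}e^{-\kappa a(t)/2}$. Up to time $t''$ we have $r\le0.6\rho$. We claim that

$$\sigma=-1\ \text{ on }[r,a],\qquad \sigma=1\ \text{ on }[a+\omega,W-r].\tag{19}$$

The two layers of width $r$ leave room for secondary fronts. Stage 1 gives (19) during $[t'-K,t']$. We check the four ends at a later time $t$, writing $a=a(t)$.

Let $x\in[a-\ell,a]$, and compare $\sigma(y,t-\tau)$ with $\operatorname{sgn}(y-a(t-\tau))$. The layers change $\Phi$ by $O(\rho/\omega)=o(1)$. On the window $b(x-y)\ge(1-o(1))/\omega$, so the non-consumers there lower $\Phi$ by at least $2(1-\bar p)-o(1)$. Using $H\le1$, (16) and (17), we get

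$$h\le2\big[f(a^-)-c-(1-\bar p)\big]+o(1)\le-2\varepsilon+o(1).$$

Let $x\in[a+\omega,a+\omega+\ell]$, and compare with $\operatorname{sgn}(y-a(t-\tau)-\omega)$. Now $H\ge1-O(\omega/W)$, and the consumers in the window raise $\Phi$ by at least $2\bar p-o(1)$. Hence

$$h\ge2\big[f(a^-+\omega)-c+\bar p\big]-o(1)\ge2\varepsilon-o(1).$$

For the two outer ends, note that

$$r(t)-r(t-\tau)\ge\tfrac12e^{-\kappa a/2}\big(a(t-\tau)-a\big).$$

Since $B(u)=\ln(1+u)+O(1)$, we have $B(\mu u)\ge B(u)+\ln\mu-O(1)$ for $u\ge0$ and $0<\mu\le1$. Thus (16) gives

$$2\,\mathbb EB\big(r(t)-r(t-\tau)\big)\ge\Gamma+\ln\frac{W-a}a-\kappa a-O(1).$$

The non-consumers have measure at least $a-\rho$. So $\Gamma H\le\Gamma-2\kappa a+o(1)$ near $r$, and $\Gamma H\ge-\Gamma+2\kappa a-o(1)$ near $W-r$. By (13),

$$-h\ge\kappa a+\ln\frac{a(W-a)}{\rho W}-O(1)\qquad\text{on }[r,r+\ell],$$

$$h\ge\kappa a+\ln\frac{(W-a)^3}{a\rho W}-O(1)\qquad\text{on }[W-r-\ell,W-r].$$

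The first bound diverges because $\min(a,W-a)\ge\omega\gg\rho$. The second is at least $\ln(W/\rho)-O(1)$ if $a\le W/2$, and at least $\Gamma/2-O(\ln L)$ otherwise. This proves (19).

**Stage 3: the last non-consumers convert.** For $t\ge t''-K$ put

$$x_0(t)=\max\{0,\ a_1+2\omega-d\,(t-t'')\},\qquad r_1(t)=0.6\rho+dL^{-1/2}(t-t''+K).$$

Let $t_1$ be the first time at which $x_0$ has been zero for $K$ time units. Then $t_1-t''=O(a_1/d)=o(W/d)$, and until $t_1$ we have $r_1\le0.6\rho+O(a_1L^{-1/2})\le\rho$.

We claim that $\sigma=1$ on $[x_0,W-r_1]$. This holds during $[t''-K,t'']$ by (19).

Near $x_0$ we have $\Gamma H\ge\Gamma-2\kappa a_1-o(1)$. By (13) and (14), also $\Phi\ge-\Gamma+\ln(W/a_1)-O(1)$. Hence

$$h\ge0.4\ln L-\ln\ln L-O(1).$$

Near $W-r_1$,

$$h\ge-\Gamma+2\ln(dL^{-1/2})+\ln(W/\rho)-O(1)=0.1\ln L-O(1).$$

Both bounds diverge, which proves the claim. So (15) holds at $t_1$ with the opposite sign.

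**The elapsed time.** Cut the range of Stage 2 into intervals of length $\ell$. By (14), (16) and (18), the window crosses the interval at $x$ at mean speed

$$v(x)=v_0\sqrt{\frac{W-x}x},$$

up to a factor. This factor lies between $e^{-\varepsilon-o(1)}$ and $e^{\varepsilon+o(1)}$ if $W-x\ge\sqrt{\omega W}$, and it is bounded above and below otherwise. The terms $K$ in (18) are negligible, because $\ell/v(x)\gg K$.

Up to an error $(O(\varepsilon)+o(1))W/d$, the time needed to reach $a=W\cos^2(\phi/2)$ is therefore

$$\int_a^W\frac{dx}{v(x)}=\frac W{2v_0}(\phi+\sin\phi).$$

At $\phi=\pi$ this equals $P/2$. Since $\varepsilon$ is arbitrary, (10) and (11) follow. ∎

### (c) Fast waves: large $W$, $M=1$

**Theorem 3.** *Let $\gamma>2$ and $\eta\le1$, and put $s=\frac12-\frac1\gamma$. For every $\eta$-trajectory of parallel dynamics with $M=1$ there are real numbers $\xi_t$, with $\xi_0=1$, such that uniformly in $t$*

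$$\xi_t-\xi_{t+1}=s+O(\ln L/L),\qquad \sigma(x,t)=\operatorname{sgn}\sin\pi\Big(\frac xW-\xi_t\Big),$$

*the second equality holding outside a fraction $O(\ln L/L)$ of the spectrum. The mean period of the waves is therefore*

$$\frac{4\gamma}{\gamma-2}+O\Big(\frac{\ln L}L\Big).$$

*Proof.* The decomposition (12) still holds. Use the coordinate $u=x/W$, and extend $\sigma$ and $h$ to all $u$ so that they change sign under $u\to u+1$. Then $H(u)=\int_u^{u+1}\sigma$. For the state $q_\xi(u)=\operatorname{sgn}\sin\pi(u-\xi)$ we get $H(u)=\Lambda(u-\xi)$, where $\Lambda$ has period $2$ and $\Lambda(v)=1-2|v|$ for $|v|\le1$.

Say that a state has *type* $(\xi,w,r)$ if it equals $q_\xi$ outside the $w$-neighbourhood of $\xi+\mathbb Z$ and the $r$-neighbourhood of $\mathbb Z$. The initial state has type $(1,0,0)$.

Let $w$ and $r$ be small compared with $s$. Choose $\psi\in[\xi-w,\xi+w]$ so that $\sigma-q_\psi$ has zero integral over this interval. Then $H=\Lambda(u-\psi)+O(r)$ outside the $w$-neighbourhood of $\xi+\mathbb Z$. Inside it, the error is $O(r+w)$. Put $w'=C(r+\ln L/L)$, with $C$ large, and consider two regions.

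1. Let $u$ be within $s-w'$ of $\psi+\mathbb Z$. There $\gamma|\Lambda|\ge2+2\gamma w'$, whereas $|\Phi|\le2L+O(1)$. So $h$ has the sign of $\Lambda(u-\psi)$, which is $q_{\psi-s}(u)$.

2. Let $u$ be at distance at least $s/2$ from $\psi+\mathbb Z$ and more than $r+L^{-2}$ from $\mathbb Z$. There (13) gives $\Phi=2Lq_\psi+O(\ln L)$. For $v=u-\psi\in(0,1)$ this yields
$$h/L=2\gamma(1-s-v)+O(r+\ln L/L).$$
So $h$ has the sign of $q_{\psi-s}$, except within $w'$ of $\psi-s+\mathbb Z$.

In both regions the sign is obtained with $|h|>1$. The next state thus has type $(\psi-s,\,w',\,r+L^{-2})$.

If $\xi$ is within $3s/4$ of an integer, region 1 covers the neighbourhood of $\mathbb Z$, and the third parameter is reset to $0$. Each step lowers $\xi$ by between $0.9s$ and $1.1s$, so a reset occurs at least once in every $2/s$ steps. By induction, $r=O(L^{-2})$ and $w=O(\ln L/L)$ at all times. One full wave lowers $\xi$ by $2$, which gives the period. ∎

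Thus the period grows as a power of $W$ for $\gamma<2$ and stays bounded for $\gamma>2$. As $\gamma\to\infty$ it tends to $4$, the known cycle length for antisymmetric couplings (Gutfreund, Reger and Young 1988).

## V. Conclusions

Both transitions reported by IK come from the competition between peer pressure and the status motive. At $k_c$, the status motive overcomes the peer pressure on the richest agent, who has peers on one side only. At $2k_c$ it overcomes the pressure on an agent with peers on both sides, and a finite fraction of the population then switches in each step.

Between these values a front advances by converting the agents just ahead of it. The peer field is logarithmic in distance, which is why the period involves the geometric mean of the lags. Under parallel updating a finite population ends on a cycle made of a whole number of waves, and our periods give its length per wave.

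The results have the following limits.

- They concern large $N$, the launch of a new good, and no costs or noise. We do not claim that every initial state leads to waves.
- Theorems 2 and 3 are asymptotic in $W$. The value $2k_c(100)=0.074$ is only an indication of the change that IK observed near $0.1$.
- We have not treated $\gamma=2$, fast waves with memory, or sequential updating in order of wealth.
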